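\documentclass[12pt,reqno]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\FN}{F_N}
\newcommand{\Curr}{\mathrm{Curr}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\ssm}{\smallsetminus}
\def\epsilon{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Geodesic currents, bounded backtracking and quasi-convex arc
stabilizers for $\R$-trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a non-elementary hyperbolic group which acts isometrically on
an $\R$-tree with quasi-convex arc stabilizers. We prove that the
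translation length function extends continuously to the space of
geodesic currents of $G$. No stability or chain condition is assumed.
The same conclusion holds for every acylindrical action of $G$ on a
hyperbolic space.

These two classes of actions were put forward by Cantrell and Reyes, who
obtained such an extension for actions with {\em bounded backtracking}.
We show that this property can fail in both classes. The free group of
rank $N\geq 3$ acts without bounded backtracking on an $\R$-tree with
finitely generated arc stabilizers, and also, acylindrically and
cocompactly, on a simplicial tree.
\end{abstract}

\section*{Introduction}

A measured lamination on a closed hyperbolic surface $S$ assigns a length
to every closed curve, namely its transverse measure. This is also the
translation length of the curve on the $\R$-tree dual to the lamination.
F.~Bonahon \cite{bon88} completed the set of weighted closed curves to the
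space of {\em geodesic currents}, and his intersection form extends this
length function continuously to the completion. By R.~Skora's theorem
\cite{skora}, this covers all minimal actions of $\pi_1S$ on $\R$-trees
which are {\em small}, i.e.\ which have virtually cyclic arc stabilizers.

\smallskip

Currents make sense for any non-elementary hyperbolic group $G$
\cite{bon91}. They form a cone $\Curr(G)$, in which the multiples of the
currents $\eta_g$, for $g\in G$ of infinite order, are dense (see \S3). If
$G$ acts isometrically on a hyperbolic space $X$ with base point $p$, we
denote by
$$\|g\|_X=\lim_{n\to\infty}\frac1n\, d(p,g^np)$$
the stable length of $g$. One may ask whether $\eta_g\mapsto\|g\|_X$
extends to a continuous function on $\Curr(G)$. Some hypothesis is needed.
Let the free group $\langle a,b\rangle$ act on $\R$, with $a$ a unit
translation and $b$ the identity. Then $g_n=a^nba^{-n}b$ has length $0$,
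although $\frac1{2n}\eta_{g_n}$ converges to $\eta_a$.

\smallskip

A continuous extension was constructed by I.~Kapovich and M.~Lustig
\cite{kl} for very small actions of free groups, and by V.~Erlandsson,
H.~Parlier and J.~Souto \cite{eps} for proper cocompact actions of
torsion-free hyperbolic groups. All the actions in these positive results
have {\em bounded backtracking}: the orbit map sends every geodesic of $G$
to a path which stays uniformly close to the geodesic between its
endpoints (compare \cite{gjll}). S.~Cantrell and E.~Reyes
\cite[Theorem 1.7]{cr} proved that this property suffices when $G$ is
virtually torsion-free. They report that M.~Kapovich and
D.~Mart\'inez-Granado \cite{kmg} remove the assumption on torsion, and
establish bounded backtracking for small actions of freely indecomposable
hyperbolic groups.

\smallskip

Bonahon \cite{bon91} had conjectured that, among actions on $\R$-trees,
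only the small ones admit a continuous extension. Cantrell and Reyes
disproved this, by showing that Bass--Serre trees with quasi-convex edge
groups of infinite index have bounded backtracking
\cite[Theorem 1.6]{cr}. They proposed the actions with {\em quasi-convex
arc stabilizers} as the class of $\R$-trees to be considered instead. They
also asked how far their results on bounded backtracking carry over to
{\em acylindrical} actions (see \cite[\S\S1.3, 1.4]{cr}).

\smallskip

For each of these two classes there are thus two questions: does the
length function extend, and is the backtracking bounded? The first has a
positive answer in both cases.

\bigskip

\noindent
{\bf Theorem I.}
{\em Let $G$ be a non-elementary hyperbolic group which acts isometrically
on a space $X$. Assume one of the following:

\smallskip
\noindent
(1) $X$ is an $\R$-tree, and the pointwise stabilizer of every
non-degenerate arc is quasi-convex in $G$.

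\smallskip
\noindent
(2) $X$ is a geodesic hyperbolic space, and the action is acylindrical.

\smallskip
\noindent
Then there is a unique continuous function $\ell_X:\Curr(G)\to\R_{\geq0}$
which is additive, positively homogeneous, and satisfies
$\ell_X(\eta_g)=\|g\|_X$ for every $g\in G$ of infinite order.}

\bigskip

For a free group, hypothesis (1) simply says that the arc stabilizers are
finitely generated. Their ranks need not be bounded, the action need not
be stable, and the Rips machine plays no role in the proof. Hypothesis (2)
holds, for instance, for any non-elementary hyperbolic subgroup of the
mapping class group of $S$, acting on the curve graph \cite{bow}.

\smallskip

The second question has a negative answer in both cases. In particular,
Theorem~I does not follow from the results quoted above.

\bigskip

\noindent
{\bf Theorem II.}
{\em For every $N\geq3$ the free group $\FN$ admits the following two
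actions, neither of which has bounded backtracking:

\smallskip
\noindent
(1) A minimal isometric action on an $\R$-tree, such that the stabilizer of
every non-degenerate arc is finitely generated.

\smallskip
\noindent
(2) A minimal acylindrical action on a simplicial tree, with one orbit of
edges.}

\bigskip

Theorem I rests on a weak form of bounded backtracking, introduced in \S1.
It constrains only the elements which almost fix a long segment, and it
asks for no uniform bound. It allows arbitrarily large cancellations, but
we show in \S2 that two pieces of a geodesic of $G$, both of length $R$,
can only cancel each other over a length $o(R)$ in $X$. An inequality for
hyperbolic polygons then bounds the total cancellation along the whole
geodesic. This is enough to approximate the length function uniformly by
continuous functions of the current (\S3). The trees of Theorem~II are
built in \S4.

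\bigskip

\noindent{\em Prospective:}
We add three comments on the scope of these results.

\smallskip
\noindent
(1) For actions of hyperbolic groups on $\R$-trees, consider the three
properties ``quasi-convex arc stabilizers'', ``bounded backtracking'' and
``continuous extension''. Each of the first two implies the third. No other
implication holds between any two of them, already for $\FN$ with $N\geq3$
(Remark \ref{rem:diagram}).

\smallskip
\noindent
(2) The arc stabilizers in Theorem II (1) form infinite ascending chains.
We do not know whether quasi-convexity together with the ascending chain
condition forces bounded backtracking.

\smallskip
\noindent
(3) For properly discontinuous actions, Y.~Minsky and T.~Wang \cite{mw}
study the limits of currents $\eta_g$ for which $\|g\|_X$ is small compared
to the word length. In the setting of Theorem~I, where the action need not
be proper, the analogous limits are exactly the projective classes on which
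$\ell_X$ vanishes.

\section{Weakly bounded backtracking on an $\R$-tree}

Throughout \S\S1--3, $G$ is a non-elementary hyperbolic group with a fixed
Cayley graph and word length $|\cdot|$. It acts isometrically on a geodesic
hyperbolic space $(X,d)$ with base point $p$. The orbit map $g\mapsto gp$
is Lipschitz. We write $N_r(\cdot)$ for closed $r$-neighborhoods, and
$$(x,y)_z=\tfrac12\big(d(z,x)+d(z,y)-d(x,y)\big).$$
Stabilizers of arcs are always pointwise stabilizers. For background on
hyperbolic spaces and groups we refer to \cite{gh,bh}.

\begin{defn}\label{def:bbt}
The action has {\em bounded backtracking} if there is a constant $C$ such
that $(p,hp)_{zp}\leq C$ for every $h\in G$ and every vertex $z$ on a
geodesic from $1$ to $h$.
\end{defn}

This depends neither on $p$ nor on the Cayley graph. For $x,y\in X$ and
$r\geq0$ we set
$$\St_r(x,y)=\{h\in G \mid d(x,hx)\leq r,\ d(y,hy)\leq r\}.$$
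The action is {\em acylindrical} if for every $r$ there are $L$ and $n$
such that $\St_r(x,y)$ has at most $n$ elements whenever $d(x,y)\geq L$.

\begin{defn}\label{def:wbt}
A subset $E\subset G$ is {\em shallow} if $d(p,zp)$ is bounded as $z$ runs
over the vertices of all geodesics from $1$ to elements of $E$.

The action has {\em weakly bounded backtracking} if for every $r\geq0$
there is $L$ such that $\St_r(x,y)$ is shallow whenever $d(x,y)\geq L$.
\end{defn}

The bound implicit in the word ``shallow'' may depend on $r$, $x$ and $y$.

\begin{rem}\label{rem:shallow}
(a) Finite sets are shallow, and so are subsets and finite unions of
shallow sets. A left translate of a shallow set is shallow, since triangles
in $G$ are thin. A quasi-convex subgroup with bounded orbits in $X$ is
shallow.

\smallskip
\noindent
(b) It follows that acylindrical actions have weakly bounded backtracking.
So do actions with bounded backtracking, because for these every set $E$
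with $Ep$ bounded is shallow.
\end{rem}

In an $\R$-tree, the elements which almost fix a segment translate most of
it along itself. We first show that quasi-convexity excludes arbitrarily
small translations. The use of commutators below is classical (compare
\cite{rs}). A counting argument replaces the usual stability hypothesis.

\begin{lem}\label{lem:small}
Assume that $X$ is an $\R$-tree with quasi-convex arc stabilizers. For
every non-degenerate segment $I\subset X$ there are $\epsilon>0$ and a
non-degenerate subsegment $I'\subset I$ with the following property: every
element of $G$ which moves both endpoints of $I$ by at most $\epsilon$
fixes $I'$ pointwise.
\end{lem}

\begin{proof}
Identify $I$ with $[0,\lambda]$. For $0<s<\lambda/4$ let $H_s$ be the
stabilizer of $I_s=[s,\lambda-s]$. Quasi-convex subgroups are finitely
generated, so $G$ has only countably many of them. Hence there are
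$s_1<s_2$ with $H_{s_1}=H_{s_2}$, and we call this group $H$.

Choose $0<\epsilon<\frac1{10}\min\{s_1,s_2-s_1\}$, and let $P$ be the set
of elements which move both endpoints of $I$ by at most $\epsilon$. Note
that $P=P^{-1}$. An element $h\in P$ moves every point of $I$ by at most
$\epsilon$, and $h^{-1}I$ contains $I_\epsilon$. Thus $h$ maps $I_\epsilon$
into $I$ by a translation $t\mapsto t+\tau(h)$, with
$|\tau(h)|\leq\epsilon$. The translation length of $h$ on $X$ is
$|\tau(h)|$.

Since $hI_{s_1}\supset I_{s_2}$, we have $hHh^{-1}\subset H_{s_2}=H$. The
same holds for $h^{-1}$, so $P$ normalizes $H$. Moreover, the commutator of
two elements of $P$ fixes $I_{s_1}$, and hence lies in $H$.

We claim that the non-zero values of $|\tau|$ on $P$ are bounded away from
$0$. If $H$ is infinite, then it has finite index in its normalizer, as
does every infinite quasi-convex subgroup of a hyperbolic group \cite{ks}.
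Every $h\in P$ then has a non-zero power in $H$, so that $\tau(h)=0$.

If $H$ is finite, then the group $\langle P,H\rangle$ is
finite-by-abelian. It contains no non-abelian free group, and is therefore
virtually cyclic. Let $\langle z\rangle$ be a normal cyclic subgroup of
finite index $m$. For $h\in P$ we have $h^m\in\langle z\rangle$, so
$|\tau(h)|$ is an integer multiple of $\|z\|_X/m$. This proves the claim.

After decreasing $\epsilon$ we thus have $\tau=0$ on $P$, and we can take
$I'=I_{s_1}$.
\end{proof}

\begin{prop}\label{prop:trees}
Every action of $G$ on an $\R$-tree with quasi-convex arc stabilizers has
weakly bounded backtracking.
\end{prop}

\begin{proof}
Let $d(x,y)\geq2r+1$, and let $I$ be obtained from $[x,y]$ by removing a
segment of length $r$ at each end. For $h\in\St_r(x,y)$ we have
$I\subset h^{-1}[x,y]$, that is, $hI\subset[x,y]$.

Let $\epsilon$ and $I'$ be given by Lemma \ref{lem:small}, and cut $[x,y]$
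into finitely many intervals of length at most $\epsilon$. We sort the
elements $h\in\St_r(x,y)$ into finitely many classes, according to the
intervals which contain the images of the two endpoints of $I$. If $h_0$
and $h$ are in the same class, then $h_0^{-1}h$ fixes $I'$.

Hence $\St_r(x,y)$ is contained in finitely many left cosets of the
stabilizer of $I'$. This subgroup is quasi-convex and has bounded orbits,
so Remark \ref{rem:shallow} (a) applies.
\end{proof}

We will use Definition \ref{def:wbt} in the following form.

\begin{lem}\label{lem:overlapset}
Assume that the action has weakly bounded backtracking. For every
$\rho\geq0$ there is $L_1>0$ such that, for every compact $K\subset X$, the
set
$$S(K)=\{h\in G\mid N_\rho(K)\cap hN_\rho(K)\text{ contains two points at
distance}\geq L_1\}$$
is shallow.
\end{lem}

\begin{proof}
Let $L\geq 0$ be given by Definition \ref{def:wbt} for $r=4\rho+4$, and put
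$L_1=L+2\rho+2$. Choose a finite set $K_0$ with
$N_\rho(K)\subset N_{\rho+1}(K_0)$. For every $h\in S(K)$ there are
$x,y,x',y'\in K_0$ with
$$d(x,y)\geq L,\qquad d(hx,x')\leq2\rho+2,\qquad d(hy,y')\leq2\rho+2.$$
If $h_0$ and $h$ give the same four points, then
$h_0^{-1}h\in\St_r(x,y)$. Thus $S(K)$ is covered by finitely many left
translates of shallow sets.
\end{proof}

\section{Polygons and weakly bounded backtracking}

We fix $\delta>0$ such that the following hold for all $o,x,y,z\in X$ and
all choices of geodesics. For an $\R$-tree any $\delta>0$ will do.

\smallskip
\noindent
(H1) $(x,z)_o\geq\min\{(x,y)_o,(y,z)_o\}-\delta$.

\smallskip
\noindent
(H2) The points of $[o,x]$ and $[o,y]$ at distance $t\leq(x,y)_o$ from $o$
are at most $\delta$ apart.

\smallskip

By (H2), each side of a geodesic triangle lies in the
$\delta$-neighborhood of the other two.

Our first lemma does not involve the group. It is in the spirit of
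A.~Ol'shanskii's lemmas on hyperbolic polygons \cite{olsh}. What matters is
that the error is linear in the number of sides, and that the closeness
constant $9\delta$ does not depend on this number.

\begin{lem}\label{lem:polygon}
Let $\sigma_k=[x_{k-1},x_k]$, for $1\leq k\leq n$, be geodesic segments in
$X$, and let $D\geq 0$. Assume that, for all $i<j$, every subsegment of
$\sigma_j$ contained in $N_{9\delta}(\sigma_i)$ has length at most $D$.
Then
$$\sum_{k=1}^n d(x_{k-1},x_k)-d(x_0,x_n)\leq4n(D+3\delta).$$
\end{lem}

\begin{proof}
Put $o=x_0$, $a_k=d(o,x_k)$ and $b_k=(x_{k-1},x_k)_o$. The length of
$\sigma_k$ is $(a_{k-1}-b_k)+(a_k-b_k)$. Hence the left hand side equals
$2\sum_j(a_{j-1}-b_j)$, and we have to estimate the total length of the
intervals $(b_j,a_{j-1}]$. The first of these is empty.

Write $\omega(t)=2^{-t/2\delta}$, $w_k=\omega(b_k)$, and
$W_{ij}=\sum_{i<k<j}w_k$. The chain inequality which underlies visual
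metrics (see \cite[Chapter 7]{gh}) gives
\begin{equation}\label{eq:chain}
\omega\big((x_i,x_{j-1})_o\big)\leq2W_{ij}\qquad\text{for } i<j-1.
\end{equation}
Indeed, split the chain $x_i,\dots,x_{j-1}$ into a single link and two
possibly empty subchains, each of weight at most $W_{ij}/2$. Apply
induction to the subchains, and then (H1) at most twice. Each use of (H1)
costs a factor $\sqrt2$.

For $1\leq i<j$ define the interval
$$E_{ij}=\{t\in(b_j,a_{j-1}]\ \mid\ W_{ij}<\omega(t)\leq w_i+W_{ij}\}.$$
Since $w_1=1$, these intervals partition $(b_j,a_{j-1}]$ for fixed $j$. We
consider only pairs for which $E_{ij}$ is non-empty. Such a pair satisfies
$W_{ij}<w_j$, and we distinguish two cases.

\smallskip
\noindent
{\em Case 1: $W_{ij}<w_i$.} There are at most $2n$ such pairs. Indeed, if
$w_i\leq w_j$, then $j$ is the first index after $i$ with $w_j\geq w_i$. If
$w_j<w_i$, then $i$ is the last index before $j$ with $w_i\geq w_j$.

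Let $t\in E_{ij}$, and let $z$ be the point of $\sigma_j$ at distance
$a_{j-1}-t$ from $x_{j-1}$. We show that $z\in N_{9\delta}(\sigma_i)$. By
(H2), $z$ is within $\delta$ of the point $y\in[o,x_{j-1}]$ at distance $t$
from $o$. Put $t'=\max\{t-2\delta,0\}$. We have $(x_i,x_{j-1})_o\geq t'$,
trivially if $i=j-1$, and by (\ref{eq:chain}) otherwise. Hence $y$ is
within $3\delta$ of the point $y'\in[o,x_i]$ at distance $t'$ from $o$.

From $\omega(t)\leq w_i+W_{ij}<2w_i$ we get $b_i<t+2\delta\leq t'+4\delta$.
By (H2), the points of $[o,x_i]$ at distance at least $b_i$ from $o$ are
within $\delta$ of $\sigma_i$. So $y'$ is within $5\delta$ of $\sigma_i$,
and $z\in N_{9\delta}(\sigma_i)$. By hypothesis, $E_{ij}$ therefore has
length at most $D$. This case contributes at most $2nD$.

\smallskip
\noindent
{\em Case 2: $w_i\leq W_{ij}$.} Here the length of $E_{ij}$ is at most
$$2\delta\log_2\Big(1+\frac{w_i}{W_{ij}}\Big)\leq3\delta\,
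\frac{w_i}{W_{ij}}\leq 3\delta.$$
If $(i,j)$ and $(i,j')$ are both in this case and $j<j'$, then
$W_{ij'}\geq W_{ij}+w_j>2W_{ij}$. For fixed $i$ the lengths are thus
dominated by a geometric series with sum $6\delta$. This case contributes
at most $6\delta n$.

\smallskip

Altogether $2\sum_j(a_{j-1}-b_j)\leq4nD+12\delta n$.
\end{proof}

The next lemma says that a sequence of points which covers a long distance
in few steps crosses many portions of the geodesic quickly.

\begin{lem}\label{lem:timing}
Let $z_0,\dots,z_R$ be points of $X$, and let $\sigma:[0,\lambda]\to X$ be
a unit speed geodesic from $z_0$ to $z_R$. Let $l>0$, and let
$s_1,\dots,s_n\in[0,\lambda]$ be pairwise more than $2l+2\delta$ apart.
Then, for all but at most two indices $k$, there are integers
$0\leq a_k<b_k\leq R$ such that $[s_k-l,s_k+l]\subset[0,\lambda]$ and
$$\sigma([s_k-l,s_k+l])\subset N_{2\delta}([z_{a_k},z_{b_k}])$$
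for every geodesic $[z_{a_k},z_{b_k}]$. Moreover, they can be chosen with
$\sum_k(b_k-a_k)\leq R+n$.
\end{lem}

\begin{proof}
The function $\pi(z)=(z,z_R)_{z_0}$ is $1$-Lipschitz, and
$\pi(\sigma(s))=s$. By the triangle inequality we have $\pi\geq\pi(z')$ on
any geodesic $[z',z_R]$.

Suppose that $\pi(z)\leq s$ and $\pi(z')>s+2\delta$. By (H2) the point
$\sigma(s)$ is within $\delta$ of $[z,z_R]$, and hence within $2\delta$ of
a point of $[z,z']\cup[z',z_R]$. At that point $\pi\leq s+2\delta$, so it
does not lie on $[z',z_R]$. Thus $\sigma(s)\in N_{2\delta}([z,z'])$.

The intervals $[s_k-l,s_k+l+2\delta]$ are pairwise disjoint. We discard the
at most two which contain $0$ or $\lambda$. For $0\leq s<\lambda$ let
$t(s)\in\{1,\dots,R\}$ be the first index $i$ with $\pi(z_i)>s$, and put
$$a_k=t(s_k-l)-1,\qquad b_k=t(s_k+l+2\delta).$$
The inclusion follows from the previous paragraph. The bound on the sum
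holds because the function $t$ is non-decreasing.
\end{proof}

A {\em $\kappa$-quasi-geodesic} is a map $\gamma:\Z\to G$ with
$$\kappa^{-1}|i-j|-\kappa\leq|\gamma(i)^{-1}\gamma(j)|\leq
\kappa|i-j|+\kappa\qquad\text{for all } i,j.$$

\begin{prop}\label{prop:overlap}
Assume that the action has weakly bounded backtracking. For all
$\kappa\geq1$ and $c>0$ there is $R_0$ such that the following holds for
every integer $R\geq R_0$. Let $\gamma$ be a $\kappa$-quasi-geodesic, let
$j\geq i+R$, and consider geodesics
$$\sigma=[\gamma(i)p,\gamma(i+R)p],\qquad
\sigma'=[\gamma(j)p,\gamma(j+R)p].$$
Then every subsegment of $\sigma'$ contained in $N_{9\delta}(\sigma)$ has
length at most $cR$.
\end{prop}

\begin{proof}
Let $L_1$ be given by Lemma \ref{lem:overlapset} for $\rho=11\delta$, and
put
$$l=L_1+18\delta,\qquad E=2l+21\delta,\qquad M=16E/c+4.$$
For each $g\in G$ with $|g|\leq\kappa M+\kappa$ choose a geodesic $[p,gp]$,
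and let $K$ be the union of these finitely many segments. None of these
data depends on $R$ or on $\gamma$.

Suppose that $O\subset\sigma'\cap N_{9\delta}(\sigma)$ is a segment of
length greater than $cR$, where $cR\geq16E$. Put
$n=\lfloor cR/2E\rfloor$, so that $n\geq8$ and $n\geq cR/4E$. In the half
of $O$ which is farther from $\gamma(j)p$, choose points $y_1,\dots,y_n$ at
successive distances $E$. Let $y_k'\in O$ be the point at distance $L_1$
from $y_k$ in the direction of $\gamma(j)p$.

Choose $s_k$ with $d(y_k,\sigma(s_k))\leq9\delta$. The $s_k$ are pairwise
at least $E-18\delta>2l+2\delta$ apart. Also, $y_k'$ is within $9\delta$ of
a point $\sigma(s)$ with $|s-s_k|\leq l$.

We apply Lemma \ref{lem:timing} twice: to $\sigma$ with the parameters
$s_k$, and to $\sigma'$ with the parameters of the points $y_k$. At least
$n-4\geq n/2$ indices $k$ survive both applications. For one of them, the
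sum of the two differences $b_k-a_k$ is at most $4(R+n)/n\leq M$.

For this $k$ we have found integers
$$i\leq a<b\leq i+R\leq j\leq a'<b'\leq j+R,\qquad b-a\leq M,\quad
b'-a'\leq M,$$
such that both $y_k$ and $y_k'$ are within $11\delta$ of every geodesic
$[\gamma(a)p,\gamma(b)p]$ and of every geodesic
$[\gamma(a')p,\gamma(b')p]$. With $u=\gamma(a)$ and $v=\gamma(a')$ this
gives
$$y_k,\,y_k'\in N_{11\delta}(uK)\cap N_{11\delta}(vK).$$
Hence $u^{-1}v$ lies in the shallow set $S(K)$.

Since $a\leq j\leq a'$, the Morse lemma places $\gamma(j)$ at uniformly
bounded distance from a geodesic of $G$ between $u$ and $v$. It follows
that $d(up,\gamma(j)p)\leq C$, for a constant $C$ which is independent of
$R$ and $\gamma$. Therefore
$$cR/2\leq d(\gamma(j)p,y_k)\leq C+\diam\, K+11\delta,$$
which is impossible for large $R$.
\end{proof}

Lemma \ref{lem:polygon}, applied with $D=cR$ and $c=\epsilon/8$, now shows
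that lengths in $X$ are almost additive along quasi-geodesics of $G$.

\begin{cor}\label{cor:additive}
Assume that the action has weakly bounded backtracking. For all
$\kappa\geq1$ and $\epsilon>0$ there is $R_0$ such that for all integers
$R\geq R_0$ and $n\geq1$, and every $\kappa$-quasi-geodesic $\gamma$, the
points $x_k=\gamma(kR)p$ satisfy
$$0\leq\sum_{k=1}^n d(x_{k-1},x_k)-d(x_0,x_n)\leq\epsilon Rn.$$
\qed
\end{cor}

\section{The proof of Theorem I}

Let $\partial^2G$ be the space of ordered pairs of distinct points of the
Gromov boundary of $G$. A {\em current} is a positive Radon measure on
$\partial^2G$ which is invariant under $G$ and under the exchange of the
two coordinates. The set $\Curr(G)$ of currents carries the weak$^*$
topology. For $g\in G$ of infinite order, with fixed points $g^-$ and $g^+$
at infinity, we put
$$\eta_g^+=\sum_{h\in G/\langle g\rangle}\delta_{(hg^-,hg^+)},\qquad
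\eta_g=\tfrac12\big(\eta_g^++\eta^+_{g^{-1}}\big),$$
where the summands are Dirac masses. With this normalization
$\eta_{g^n}=|n|\,\eta_g$ for $n\neq 0$, also in the presence of torsion. We
use two known facts.

\smallskip
\noindent
(a) The positive multiples of the currents $\eta_g$ are dense in
$\Curr(G)$ \cite[Theorem~7]{bon91}.

\smallskip
\noindent
(b) The group $G$ has a {\em geodesic flow}, due to M.~Gromov; see
\cite[Theorem~60]{min}. This is a proper cocompact action of $G$ on
$\Phi=\partial^2G\times\R$ which covers the action on $\partial^2G$ and
commutes with the translations $\varphi_t$ of the factor $\R$. It preserves
a metric for which the orbit maps $G\to\Phi$ are quasi-isometries and the
flow lines are uniform quasi-geodesics.

\smallskip

Extending length functions by integration over this flow is a standard
device; compare \cite{cmr}. The input which makes it work here is
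Corollary~\ref{cor:additive}.

\begin{prop}\label{prop:extension}
If the action of $G$ on $X$ has weakly bounded backtracking, then the
conclusion of Theorem I holds.
\end{prop}

\begin{proof}
Choose a continuous, compactly supported function $\chi:\Phi\to\R_{\geq0}$
with $\sum_{g\in G}\chi(g^{-1}v)=1$ for all $v\in\Phi$. For a continuous
$G$-invariant function $F:\Phi\to\R$ we set
$$\Lambda_F(\mu)=\int_{\partial^2G}\Big(\int_\R(\chi F)(\xi,t)\,dt\Big)\,
d\mu(\xi).$$
The inner integral is a continuous, compactly supported function of $\xi$.
Thus $\Lambda_F$ is continuous and linear in the Radon measure $\mu$.

Let $g$ have infinite order, and let $v_0$ lie on the flow line over
$(g^-,g^+)$. Then $g$ acts on this line as $\varphi_{\pm\tau}$, for some
$\tau>0$. Unfolding the sum over $G/\langle g\rangle$ gives
\begin{equation}\label{eq:unfold}
\Lambda_F(\eta_g^+)=\sum_{h\in G}\int_0^\tau(\chi F)(h\varphi_tv_0)\,dt
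=\int_0^\tau F(\varphi_tv_0)\,dt.
\end{equation}
In particular, the constant function $1$ gives $\Lambda_1(\eta_g^+)=\tau$.

We call $h\in G$ a {\em marker} of $v\in\Phi$ if $\chi(h^{-1}v)>0$, and we
choose a marker $m(v)$ for each $v$. By properness there is $C_0$ such that
any two markers $h,h'$ of the same point satisfy $d(hp,h'p)\leq C_0$. By
(b) there is $\kappa$ such that $i\mapsto m(\varphi_iv)$ is a
$\kappa$-quasi-geodesic for every $v$. For an integer $R\geq1$ define
$$F_R(v)=\frac1R\sum_{h,h'\in G}\chi(h^{-1}v)\,\chi(h'^{-1}\varphi_Rv)\,
d(hp,h'p).$$
This function is continuous, non-negative and $G$-invariant. The number
$R\,F_R(v)$ differs from $d(m(v)p,m(\varphi_Rv)p)$ by at most $2C_0$.

Fix $\epsilon>0$. By Corollary \ref{cor:additive} there is $R(\epsilon)$
such that, for all $R\geq R(\epsilon)$, $n\geq1$ and $v\in\Phi$,
\begin{equation}\label{eq:average}
\Big|\,\frac1n\sum_{k=0}^{n-1}F_R(\varphi_{kR}v)-
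\frac{d\big(m(v)p,\,m(\varphi_{nR}v)p\big)}{nR}\,\Big|\leq2\epsilon.
\end{equation}
Take $v=\varphi_tv_0$ with $0\leq t\leq\tau$. The distance in
(\ref{eq:average}) differs from $d(p,g^{\lfloor nR/\tau\rfloor}p)$ by an
amount which is bounded independently of $n$ and $t$. So the second term
tends to $\|g\|_X/\tau$ as $n\to\infty$, uniformly in $t$. The function
$t\mapsto F_R(\varphi_tv_0)$ is $\tau$-periodic. Integrating
(\ref{eq:average}) over $[0,\tau]$ and using (\ref{eq:unfold}), we obtain
$$\big|\Lambda_{F_R}(\eta_g^+)-\|g\|_X\big|\leq2\epsilon\,
\Lambda_1(\eta_g^+).$$
Averaging this with the same inequality for $g^{-1}$ gives
\begin{equation}\label{eq:uniform}
\big|\Lambda_{F_R}(\eta_g)-\|g\|_X\big|\leq2\epsilon\,\Lambda_1(\eta_g)
\qquad\text{for all } R\geq R(\epsilon).
\end{equation}
The threshold $R(\epsilon)$ does not depend on $g$. By (a) and continuity
we deduce that
$$|\Lambda_{F_R}(\mu)-\Lambda_{F_{R'}}(\mu)|\leq4\epsilon\,\Lambda_1(\mu)$$
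for all $\mu\in\Curr(G)$ and all $R,R'\geq R(\epsilon)$. As $\Lambda_1$ is
continuous, the functions $\Lambda_{F_R}$ converge locally uniformly on
$\Curr(G)$. Their limit $\ell_X$ is continuous, non-negative, additive and
positively homogeneous. By (\ref{eq:uniform}) it satisfies
$\ell_X(\eta_g)=\|g\|_X$. Uniqueness follows from (a).
\end{proof}

\noindent{\em Proof of Theorem~I.}
The action has weakly bounded backtracking, by Proposition \ref{prop:trees}
in case (1) and by Remark \ref{rem:shallow} (b) in case (2). Proposition
\ref{prop:extension} completes the proof. \qed

\section{The proof of Theorem II}

Infinite sequences of modifications of a simplicial tree are a known source
of exotic actions; see M.~Dunwoody \cite{dun} and V.~Guirardel
\cite[\S6]{gui}. We will add one free generator at a time. Each tree then
embeds in the next one, and the limit is simply the union.

\smallskip

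We use the following standard gluing construction. Let $Y$ be a simplicial
tree. Suppose we are given an $\R$-tree $T_v$ for every vertex $v$ and, for
every edge $vw$, an isometry between a segment of $T_v$ and a segment of
$T_w$. These segments are compact, and may be points. Gluing along the
isometries produces an $\R$-tree in which all the {\em pieces} $T_v$ embed
isometrically, and which has the following properties.

\smallskip
\noindent
(G1) Adjacent pieces meet exactly in the glued segment. For every point
$x$, the vertices $v$ with $x\in T_v$ span a subtree $Y_x$ of $Y$.

\smallskip
\noindent
(G2) An arc from a point of $T_v$ to a point of $T_w$ is a finite
concatenation of arcs which lie in pieces $T_u$ with $u\in[v,w]$.

\smallskip

For finite $Y$ this follows by induction from the case of two pieces
(compare \cite[II.11]{bh}). In general one takes the union over the finite
subtrees of $Y$.

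\begin{lem}\label{lem:fix}
Let a group $H$ act isometrically on an $\R$-tree $T$, and let $J\subset T$
be a segment. The action extends to an isometric action of
$H^+=H*\langle g\rangle$ on an $\R$-tree $T^+\supset T$ with the following
properties, where $\Fix$ denotes fixed sets in $T^+$.

\smallskip
\noindent
(a) The tree $T^+$ is the union of the translates of $T$. Every
$H$-invariant function on $T$ extends to an $H^+$-invariant function on
$T^+$.

\smallskip
\noindent
(b) One has $\Fix(g)=J$, and $\Fix(h)\subset T$ for all $h\in H\ssm\{1\}$.
If $\gamma\in H^+$ is not conjugate into $H$, then $\Fix(\gamma)$ is
contained in a translate of $J$.

\smallskip
\noindent
(c) If an arc of $T$ is not contained in any $hJ$ with $h\in H$, then it
has the same stabilizer in $H^+$ as in $H$.

\smallskip
\noindent
(d) If $T$ is simplicial, the action is simplicial and $J$ is a subcomplex,
then $T^+$ is simplicial. If moreover the edge stabilizers of $T$ are
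finitely generated, then so are those of $T^+$.
\end{lem}

\begin{proof}
Let $Y$ be the Bass--Serre tree whose vertices are the cosets $\gamma H$,
with one oriented edge $[\gamma]$ from $\gamma H$ to $\gamma gH$ for each
$\gamma\in H^+$. The group $H^+$ acts freely on its edges. Over the vertex
$\gamma H$ we place the copy $\gamma T$ of $T$ in $H^+\times_HT$. Along the
edge $[\gamma]$ we glue $\gamma x$ to $\gamma gx$, for all $x\in J$. This
defines $T^+$, and (a) is clear.

If $\gamma$ fixes $x\in T^+$, then it preserves the subtree $Y_x$. A
non-trivial element of $H$ fixes only the vertex $H$ of $Y$. In this case
$Y_x$ must contain that vertex, and so $x\in T$. An element which is not
conjugate into $H$ is hyperbolic on $Y$, and then $Y_x$ contains its axis.
By (G1), $x$ lies in the segment glued along any edge of this axis. For $g$
we may take the edge $[1]$, whose segment is $J$. This proves (b).

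If $\gamma\notin H$ fixes an arc $I\subset T$, then
$I\subset T\cap\gamma T$. By (G1), $I$ lies in the segment glued along the
first edge of the path from $H$ to $\gamma H$. This segment is of the form
$hJ$ with $h\in H$, which proves (c).

The first assertion of (d) is clear. For the second, let $e$ be an oriented
edge of $T^+$, with stabilizer $H_e^+$. This group acts on the subtree
$Y_e$ spanned by the vertices whose pieces contain $e$. An edge $[\gamma]$
lies in $Y_e$ exactly if $\gamma^{-1}e\subset J$. Two such edges with the
same $\gamma^{-1}e$ are in the same $H_e^+$-orbit. Hence $Y_e/H_e^+$ is a
finite graph. Its edge groups are trivial, and its vertex groups are
conjugates of edge stabilizers of $T$ in $H$. So $H_e^+$ is finitely
generated.
\end{proof}

We now fix $N\geq3$ and write $\FN=A*\langle b\rangle$, where $A$ is free
of rank $N-1$. We use the Cayley tree given by $b$ and a basis of $A$. Let
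$A_\infty\subset A$ be a subgroup of infinite rank, with free basis
$\alpha_0,\alpha_1,\alpha_2,\dots$, and put
$$G_k=\langle b,\alpha_0,\dots,\alpha_k\rangle,\qquad
G_\infty=\bigcup_kG_k=A_\infty*\langle b\rangle.$$
Then $G_{k+1}=G_k*\langle\alpha_{k+1}\rangle$ and
$\FN=A*_{A_\infty}G_\infty$.

\begin{lem}\label{lem:amalgam}
Let $G_\infty$ act isometrically on an $\R$-tree $T_\infty$ which is not a
point, and assume that $A_\infty$ fixes a point $p$. The action extends to
an isometric action of $\FN$ on an $\R$-tree $T\supset T_\infty$ such that
$A$ fixes $p$, the translates of $T_\infty$ cover $T$, and the following
hold.

\smallskip
\noindent
(a) If all non-degenerate arcs of $T_\infty$ have finitely generated
stabilizers, then so do all non-degenerate arcs of $T$.

\smallskip
\noindent
(b) If all arcs of length $>2$ in $T_\infty$ have trivial stabilizers, then
so do all arcs of length $>4$ in $T$.

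\smallskip
\noindent
(c) If $T_\infty$ is simplicial and $p$ is a vertex, then $T$ is
simplicial.
\end{lem}

\begin{proof}
Let $Y$ be the Bass--Serre tree of $A*_{A_\infty}G_\infty$. Place the copy
$\gamma T_\infty$ over the vertex $\gamma G_\infty$, and a single point over
the vertex $\gamma A$. Along the edge $\gamma A_\infty$ glue this point to
$\gamma p$. This defines $T$, and (c) is clear.

Distinct pieces have at most one point in common. Hence an element which
fixes a non-degenerate arc of $\gamma T_\infty$ lies in
$\gamma G_\infty\gamma^{-1}$. By (G2), the stabilizer of a non-degenerate
arc of $T$ is thus a finite intersection of conjugates of arc stabilizers
of $T_\infty$. By Howson's theorem \cite{how}, the intersection of two
finitely generated subgroups of a free group is finitely generated. This
gives (a).

Suppose that $\gamma$ fixes an arc which has non-degenerate intersection
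with three pieces. Then $\gamma$ fixes three aligned vertices of $Y$ of
type $G_\infty$, and hence two distinct edges at the middle one. Since
$A_\infty$ is a free factor of $G_\infty$, it is malnormal in $G_\infty$,
and so $\gamma=1$. An arc which is fixed by a non-trivial element is
therefore a concatenation of at most two arcs lying in pieces. This gives
(b).
\end{proof}

Both constructions start from the Bass--Serre tree $T_0$ of
$G_0=\langle\alpha_0\rangle*\langle b\rangle$, with edges of length $1$. We
denote by $p$ and $q$ the vertices fixed by $\alpha_0$ and $b$
respectively. We will use a standard fact on isometries of $\R$-trees. If
two of them have non-empty fixed sets at distance $\epsilon>0$, then their
product is hyperbolic with translation length $2\epsilon$, and its axis
contains the arc which joins the two fixed sets.

\bigskip

\noindent{\em Proof of Theorem~II (1).}
The idea is to let the new generators fix longer and longer arcs, which
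stay closer and closer to the orbit of $p$.

Let $f:T_0\to[0,1]$ be the distance to the orbit of $p$. We call it the
{\em height}. Put $\epsilon_k=2^{-k}$. We construct $G_k$-trees
$T_0\subset T_1\subset\cdots$, each with an invariant extension of $f$,
such that:

\smallskip
\noindent
(i) $T_k$ is simplicial, with finitely generated edge stabilizers. Its
vertices are the points with height in
$\{0,\epsilon_k,\dots,\epsilon_0\}$, and $f$ maps each edge isometrically
onto the interval between two consecutive values.

\smallskip
\noindent
(ii) The elements $\alpha_0,\dots,\alpha_k$ fix $p$, and $\alpha_0$ fixes no
other point.

\smallskip
\noindent
(iii) There is an elliptic element $r_k\in G_k$ whose fixed set is at
distance $\epsilon_k$ from $p$.

\smallskip

For $k=0$ we take $r_0=b$. Suppose that $T_k$ has been constructed. By (ii)
and (iii), the element $r_k\alpha_0$ is hyperbolic with translation length
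$2\epsilon_k$, and $p$ lies on its axis. We put
$$u_k=(r_k\alpha_0)^{(k+1)2^k},\qquad\text{so that}\qquad
d(p,u_kp)=2(k+1).$$
Every point of $[p,u_kp]$ is within $\epsilon_k$ of the orbit of $p$, and
hence has height at most $\epsilon_k$.

Subdivide $T_k$ at all points of height $\epsilon_{k+1}$. Let $J_k$ be the
subcomplex obtained from $[p,u_kp]$ by removing its last edge, which has
length $\epsilon_{k+1}$. We define $T_{k+1}$ by applying Lemma
\ref{lem:fix} to $H=G_k$, $T=T_k$, $J=J_k$ and $g=\alpha_{k+1}$. Properties
(i) and (ii) follow from parts (a), (b) and (d) of that lemma. The element
$$r_{k+1}=u_k^{-1}\alpha_{k+1}u_k$$
has fixed set $u_k^{-1}J_k$. Its distance from $p$ is
$d(u_kp,J_k)=\epsilon_{k+1}$, which gives (iii).

The union $T_\infty$ of the $T_k$ is an $\R$-tree with an action of
$G_\infty$. Let $I\subset T_\infty$ be a non-degenerate arc. The height
does not vanish identically on $I$. We can thus choose $k$ such that
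$I\subset T_k$ and $\max_If>\epsilon_k$. For $j\geq k$, no translate of
$J_j$ contains $I$. By Lemma \ref{lem:fix} (c), the stabilizer of $I$ in
$G_\infty$ equals its stabilizer in $G_k$. The latter is a finite
intersection of edge stabilizers of $T_k$, so it is finitely generated by
Howson's theorem.

Lemma \ref{lem:amalgam} now yields an $\FN$-tree $T$ with finitely
generated arc stabilizers, in which $A$ fixes $p$. We replace $T$ by its
minimal invariant subtree. This subtree contains the axis of $b\alpha_0$,
and hence the orbit of $p$.

It remains to exhibit the backtracking. Since $u_k$ moves $p$, we can write
$u_k=\alpha u$, where $\alpha\in A$ and the reduced word $u$ begins with
$b^{\pm1}$. Then
$$r_{k+1}=u^{-1}\cdot(\alpha^{-1}\alpha_{k+1}\alpha)\cdot u,$$
and there is no cancellation between these three factors. So $u^{-1}$ lies
on the geodesic from $1$ to $r_{k+1}$. On the other hand,
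$$d(p,u^{-1}p)=d(p,u_kp)=2(k+1),\qquad
d(p,r_{k+1}p)=2\epsilon_{k+1}\leq1.$$
Hence $(p,r_{k+1}p)_{u^{-1}p}\geq2k+1$, which is unbounded. \qed

\bigskip

\noindent{\em Proof of Theorem~II (2).}
This time only short arcs will be fixed. The new generators are used to
retrace the axis of $b\alpha_0$ by a different word.

Let $J=[p,bp]\subset T_0$, an arc of length $2$. Put $v_0=1$ and
$$v_k=b\alpha_1\,b\alpha_2\cdots b\alpha_k.$$
We construct simplicial $G_k$-trees $T_0\subset T_1\subset\cdots$ in which
$\alpha_0,\dots,\alpha_k$ fix $p$ and
\begin{equation}\label{eq:retrace}
v_kb\,p=(b\alpha_0)^kb\,p.
\end{equation}
This holds for $k=0$. Given $T_k$, consider the element
$$s_k=(v_kb)^{-1}(b\alpha_0)^{k+1}\in G_k.$$
It fixes $p$, by (\ref{eq:retrace}) and because $\alpha_0p=p$. With
$g=s_k^{-1}\alpha_{k+1}$ we have $G_{k+1}=G_k*\langle g\rangle$. We define
$T_{k+1}$ by applying Lemma \ref{lem:fix} to $T_k$, $J$ and this $g$. Then
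$g$ fixes $p$ and $bp$. Hence $\alpha_{k+1}=s_kg$ fixes $p$, and
$$v_{k+1}b\,p=v_kb\,s_k\,g\,b\,p=(b\alpha_0)^{k+1}b\,p,$$
as required.

In $T_0$ no non-trivial element fixes an edge. By Lemma \ref{lem:fix} (b)
and induction, the fixed set of a non-trivial element has diameter at most
$2$ in every $T_k$. The same is then true in their union $T_\infty$. Lemma
\ref{lem:amalgam} yields a simplicial $\FN$-tree $T$ in which $A$ fixes $p$
and all arcs of length $5$ have trivial stabilizers. Every edge of $T$ is a
translate of $[p,q]$, and $b\alpha_0$ is hyperbolic, so the action is
minimal.

The action is acylindrical. Indeed, let $d(x,y)\geq2r+7$. Choose an edge
path $I\subset[x,y]$ of length $5$, at distance at least $r$ from $x$ and
from $y$. An element of $\St_r(x,y)$ maps $I$ into $[x,y]$ and moves its
endpoints by at most $r$. It is determined by the images of these two
endpoints. Hence $\St_r(x,y)$ has at most $(2r+1)^2$ elements.

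Finally, for $k\geq1$ the reduced words $v_kb$ and $(b\alpha_0)^kb$ begin
with $b\alpha_1b$ and $b\alpha_0b$ respectively. As
$\alpha_1\neq\alpha_0$, the geodesic between these two elements contains a
vertex $z\in bA$. By (\ref{eq:retrace}) both of its endpoints send $p$ to
$(b\alpha_0)^{k+1}p$. This point is at distance $2k$ from
$zp=b\alpha_0p$. After translating the geodesic so that it starts at $1$,
we see that the backtracking is unbounded. \qed

\begin{rem}\label{rem:diagram}
Quasi-convexity of arc stabilizers and bounded backtracking each imply that
the length function extends continuously, by Theorem I and by Proposition
\ref{prop:extension}. Theorems I and II (1) show that neither quasi-convex
arc stabilizers nor a continuous extension implies bounded backtracking.

In the other direction, consider the Bass--Serre tree $Y$ of
$\FN=A*_{A_\infty}G_\infty$. Its edge stabilizers are not finitely
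generated, but it has bounded backtracking. To see this, cut a reduced word
$w$ at its maximal $A$-syllables which do not lie in $A_\infty$. This gives
a reduced sequence for the amalgam. Hence every prefix of $w$ sends the
vertex $A$ to a vertex at distance at most $1$ from the segment
$[A,wA]\subset Y$. So neither bounded backtracking nor a continuous
extension implies that the arc stabilizers are quasi-convex.
\end{rem}

\begin{thebibliography}{GJLL98}

\bibitem[Bon88]{bon88}
F.~Bonahon, The geometry of Teichm\"uller space via geodesic currents,
{\em Invent. Math.} 92 (1988), 139--162.

\bibitem[Bon91]{bon91}
F.~Bonahon, Geodesic currents on negatively curved groups, in {\em Arboreal
group theory}, MSRI Publ. 19, Springer, 1991, 143--168.

\bibitem[Bow08]{bow}
B.~Bowditch, Tight geodesics in the curve complex, {\em Invent. Math.} 171
(2008), 281--300.

\bibitem[BH99]{bh}
M.~Bridson and A.~Haefliger, {\em Metric spaces of non-positive curvature},
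Springer, 1999.

\bibitem[CMR26]{cmr}
S.~Cantrell, D.~Mart\'inez-Granado and E.~Reyes, A geometric correspondence
for reparameterizations of geodesic flows, arXiv:2605.02585.

\bibitem[CR25]{cr}
S.~Cantrell and E.~Reyes, Manhattan geodesics and the boundary of the space
of metric structures on hyperbolic groups, {\em Comment. Math. Helv.} 100
(2025), 11--59.

\bibitem[Dun98]{dun}
M.~Dunwoody, Folding sequences, in {\em The Epstein birthday schrift},
Geom. Topol. Monogr. 1 (1998), 139--158.

\bibitem[EPS20]{eps}
V.~Erlandsson, H.~Parlier and J.~Souto, Counting curves, and the stable
length of currents, {\em J. Eur. Math. Soc.} 22 (2020), 1675--1702.

\bibitem[GJLL98]{gjll}
D.~Gaboriau, A.~Jaeger, G.~Levitt and M.~Lustig, An index for counting
fixed points of automorphisms of free groups, {\em Duke Math. J.} 93
(1998), 425--452.

\bibitem[GH90]{gh}
\'E.~Ghys and P.~de la Harpe (eds.), {\em Sur les groupes hyperboliques
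d'apr\`es Mikhael Gromov}, Progr. Math. 83, Birkh\"auser, 1990.

\bibitem[Gui08]{gui}
V.~Guirardel, Actions of finitely generated groups on $\R$-trees,
{\em Ann. Inst. Fourier} 58 (2008), 159--211.

\bibitem[How54]{how}
A.~Howson, On the intersection of finitely generated free groups,
{\em J. London Math. Soc.} 29 (1954), 428--434.

\bibitem[KL09]{kl}
I.~Kapovich and M.~Lustig, Geometric intersection number and analogues of
the curve complex for free groups, {\em Geom. Topol.} 13 (2009),
1805--1833.

\bibitem[KS96]{ks}
I.~Kapovich and H.~Short, Greenberg's theorem for quasiconvex subgroups of
word hyperbolic groups, {\em Canad. J. Math.} 48 (1996), 1224--1244.

\bibitem[KM]{kmg}
M.~Kapovich and D.~Mart\'inez-Granado, work on bounded backtracking and
geodesic currents, announced in \cite{cr}.

\bibitem[Min05]{min}
I.~Mineyev, Flows and joins of metric spaces, {\em Geom. Topol.} 9 (2005),
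403--482.

\bibitem[MW26]{mw}
Y.~Minsky and T.~Wang, Ending currents of hyperbolic group actions,
arXiv:2610.18887.

\bibitem[Ols93]{olsh}
A.~Yu.~Ol'shanskii, On residualing homomorphisms and $G$-subgroups of
hyperbolic groups, {\em Internat. J. Algebra Comput.} 3 (1993), 365--409.

\bibitem[RS94]{rs}
E.~Rips and Z.~Sela, Structure and rigidity in hyperbolic groups I,
{\em Geom. Funct. Anal.} 4 (1994), 337--371.

\bibitem[Sko96]{skora}
R.~Skora, Splittings of surfaces, {\em J. Amer. Math. Soc.} 9 (1996),
605--616.

\end{thebibliography}

\end{document}
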